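# Extenders of HOD and measures, without normalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assume $\mathsf{AD}+V=L(\mathbb R)$. Sargsyan proved that the ultrapower of HOD by a suitable extender with critical point $\boldsymbol\delta^2_1$ embeds into the ultrapower of HOD by a measure on $\boldsymbol\delta^2_1$. The known proofs depend on full normalization of iteration trees. We give a short proof using only the basic directed system for HOD and elementary facts about normal trees. It applies to every total extender on the HOD sequence whose ultrapower is countably closed in HOD, whatever its critical point.

## 1. Introduction

We work in $\mathsf{ZF}+\mathsf{AD}+V=L(\mathbb R)$. By Steel and Woodin [SW], $V_\Theta\cap\mathrm{HOD}$ is the universe of a premouse $\mathcal H$. For a premouse $M$, let $o^M(\mu)$ be the supremum of the lengths of the extenders on the sequence of $M$ with critical point $\mu$.

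A *measure* is a countably complete ultrafilter. For a measure $U$ on $\kappa$, the ultrapower $\pi_U(\mathcal H)$ is formed using all functions $\kappa\to\mathcal H$ in $V$. Łoś's theorem holds for it because $\mathcal H$ is wellorderable.

Let $E$ be a total extender on the sequence of $\mathcal H$, with critical point $\kappa$ and ultrapower map $\pi_E$. We say that $U$ *absorbs* $E$ if there is an elementary embedding
$$i:\mathrm{Ult}(\mathcal H,E)\to\pi_U(\mathcal H)\qquad\text{with}\qquad \pi_U\restriction\mathcal H=i\circ\pi_E .$$
This implies $\pi_E(\kappa)\le\pi_U(\kappa)$.

**Theorem A** (Sargsyan [Sa, Theorem 1.3]). *Let $\kappa=\boldsymbol\delta^2_1$, and let $E$ be a total extender on the sequence of $\mathcal H$ with critical point $\kappa$. Suppose that $o^{\mathrm{Ult}(\mathcal H,E)}(\kappa)$ is inaccessible in $\mathcal H$. Then some measure on $\kappa$ absorbs $E$.*

### Previous proofs

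I know of two proofs: the original in [Sa], and a shorter one for mouse limits, written up by Steel [St2] and by Jackson, Sargsyan and Steel [JSS, §2]. Both assign to each generator $a$ of $E$ an ordinal $\sigma_d(a)<\kappa$, for a cone of Turing degrees $d$. The difficulty is to show that $\sigma_d(a)$ is a function of $\sigma_d(\kappa)$.

Both proofs use a cutpoint analysis to set up a second comparison, and then apply the Steel–Schlutzenberg theory of full normalization [Sch, SS] to two stacks of trees. They finish by analysing the normalized trees, through hulls in [Sa] and through weak tree embeddings in [JSS]. In $L(\mathbb R)$ one also needs a reflection argument and a background construction to obtain a strategy that normalizes. Full normalization is likewise the main tool in the recent converse analysis of ultrapowers of HOD [GSS].

### What is new

Our proof uses none of these steps, and it gives a stronger theorem.

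**Theorem B.** *Let $E$ be a total extender on the sequence of $\mathcal H$, with any critical point $\kappa$. Suppose that every $\omega$-sequence of ordinals in $\mathcal H$ belongs to $\mathrm{Ult}(\mathcal H,E)$. Then some measure on $\kappa$ absorbs $E$.*

We keep Sargsyan's maps $\sigma_d$, but we show only that *some* finite tuple of their values determines all the others. If no tuple does, we can repeatedly pick the least ordinal not determined by the earlier picks. The resulting $\omega$-sequence is ordinal definable, so it lies in $\mathcal H$, and hence in the ultrapower. This contradicts a general fact that has nothing to do with $E$: the $\omega$-sequences in a level of $\mathcal H$ form a $\sigma$-discrete set. That fact is proved by a direct induction along one normal tree.

The theorem of [JSS] has a different scope. It treats general mouse limits, as needed for the $\mathsf{AD}_{\mathbb R}$ variant stated in [Sa, Theorem 1.5]. It requires $\kappa$ to be a cutpoint but does not require countable closure. We do not reprove that variant.

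### Conventions

Premice and iteration trees are as in [MS, St1]. "Almost every $d$" means every Turing degree in some cone. By Martin's theorem, the cones generate a countably complete ultrafilter. We use Woodin's theorems that $\Theta$ is Woodin in HOD and that $\boldsymbol\delta^2_1$ is the least ${<}\Theta$-strong cardinal of HOD; see [KW] and [St1, §8].

## 2. The directed system

Fix $\theta<\Theta$ that is inaccessible in $\mathcal H$. We use the following basic part of the HOD analysis [SW, §7], which is also the starting point of [Sa].

There is an ordinal definable set $\mathcal D$ of countable premice, with an ordinal definable assignment of elementary maps
$$\pi_P:P^-\to\mathcal H|\theta\qquad(P\in\mathcal D).$$
Here $P^-$ is $P$ cut at one of its inaccessible cardinals. The following properties hold.

**(D1)** Every element of $\mathcal H|\theta$ is in the range of some $\pi_P$.

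**(D2)** Let $P\in\mathcal D$, let $G$ be a total extender on the sequence of $P^-$, and let $i_G:P\to P'$ be the ultrapower map. Then $P'\in\mathcal D$, $(P')^-=i_G(P^-)$, and $\pi_P=\pi_{P'}\circ i_G$ on $P^-$.

**(D3)** The simultaneous comparison of a nonempty countable $\mathcal C\subseteq\mathcal D$ produces some $Q\in\mathcal D$ and a normal tree on each $P\in\mathcal C$. For each such $P$, we have $\operatorname{ran}\pi_P\subseteq\operatorname{ran}\pi_Q$, and $Q^-$ is an initial segment of a model of the tree on $P$. The comparison is uniformly definable from $\mathcal C$.

In the usual terminology, choose an ordinal definable set of reals $A$ with $\gamma_{A,\infty}>\theta$. Then $\mathcal D$ consists of the strongly $A$-iterable suitable premice whose direct limit maps have $\theta$ in their range, and $\pi_P$ is a restriction of that map. The trees in (D3) are guided by $Q$-structures. No final branch through a maximal tree is needed, because $Q^-$ lies below the Woodin cardinal of $Q$.

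For a degree $d$, let $Q_d$ be the result of comparing all members of $\mathcal D$ that have a code recursive in $d$. By (D1) and (D3), each $z\in\mathcal H|\theta$ lies in $\operatorname{ran}\pi_{Q_d}$ for almost every $d$. We write
$$z_d=\pi_{Q_d}^{-1}(z).$$

## 3. The $\omega$-sequences of $\mathcal H|\theta$ form a $\sigma$-discrete set

Let $B$ be a set of $\omega$-sequences. A *modulus* for $B$ is a function $\chi:B\to\omega$ such that
$$\chi(c)=\chi(c')=m\ \text{ and }\ c\restriction m=c'\restriction m\quad\Longrightarrow\quad c=c'.$$
Borrowing the term from topology, we call $B$ *$\sigma$-discrete* if it has a modulus. Equivalently, $B$ is a countable union of sets on each of which some map $c\mapsto c\restriction m$ is injective.

Let $\operatorname{seq}(M)$ be the set of $\omega$-sequences that belong to $M$. An equation $y(k)=z$ is understood to include the assertion that $y$ is an $\omega$-sequence.

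In ZFC we have three closure properties.

**(a)** Countable sets are $\sigma$-discrete, as are countable unions of $\sigma$-discrete sets.

**(b)** Fix $k$. Suppose that $B$ is partitioned into $\sigma$-discrete pieces, and that the piece containing $c$ depends only on $c(k)$. Then $B$ is $\sigma$-discrete: choose a modulus on each piece and add $k+1$ to it.

**(c)** Let $g$ be a function with wellordered domain. For $c\in\operatorname{seq}(\operatorname{ran}g)$, put
$$c^g(k)=\text{the least }t\text{ such that }g(t)(k)=c(k).$$
Then $c^g(k)=(c')^g(k)$ if and only if $c(k)=c'(k)$. So if the sequences $c^g$ form a $\sigma$-discrete set, then so does $\operatorname{seq}(\operatorname{ran}g)$.

We also recall two standard facts about a normal tree on a countable premouse; see [MS] and [St1, §3]. Let $M_{\xi+1}=\mathrm{Ult}_n(M^*,G)$ be a successor model, with $\mu=\operatorname{crit}(G)$ and $\nu=\nu(G)$.

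**(T1)** We have $\nu<\rho_n(M_{\xi+1})$. Every subset of $\nu$ in $M_{\xi+1}$ belongs to $M_\xi$. The models $M_{\xi+1}$ and $M^*$ have the same subsets of $\mu$.

**(T2)** The model $M_{\xi+1}$ is $n$-sound, and its $n$-th reduct $N$ is the $\Sigma_1$ hull of $\nu\cup\Gamma$ for some countable set $\Gamma$.

For (T2), note that all generators along the branch lie below $\nu$. If the branch does not drop, $\Gamma$ comes from the countable first model. If it drops, then $\Gamma$ can be taken to be the standard parameter, by soundness at the last drop.

Recall that $N$ is an amenable structure of height $\rho_n(M_{\xi+1})$ which codes $M_{\xi+1}$ [SZ]. Every element of $M_{\xi+1}$ is the value $\operatorname{val}(u)$ of some code $u\in N$, and $\Sigma_0$ statements about these values are read off from the predicate of $N$. When $n=0$, $N$ is the model itself and $\operatorname{val}(u)=u$.

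**Lemma 1** (ZFC). *If $M_\alpha$ is a model of a normal iteration tree on a countable premouse, then $\operatorname{seq}(M_\alpha)$ is $\sigma$-discrete.*

*Proof.* Fine structure and ultrapowers of a type 3 premouse $M$ refer to its squash $M^{\mathrm{sq}}$, so we first check that it suffices to treat the squash. Let $F$ be the top extender of $M$. Apply (c) to $g(a,f)=[a,f]_F$, where $f$ takes values in $M|\operatorname{crit}(F)$ and the pairs $(a,f)$ are ordered as in $M^{\mathrm{sq}}$. The range of $g$ includes $M$, and each $c^g$ lies in $M^{\mathrm{sq}}$ by amenability.

We now argue by induction on $\alpha$. The model $M_0$ is countable, so (a) applies to it.

*Successor step: $\alpha=\xi+1$.* Let $\nu$, $N$ and $\Gamma$ be as above, and let $h$ be the $\Sigma_1$ Skolem function of $N$. By (T2), $M_\alpha$ is covered by the ranges of the countably many partial functions
$$g(a)=\operatorname{val}\bigl(h(l,p,a)\bigr)\qquad(a\in[\nu]^{<\omega}),$$
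where $l<\omega$ and $p\in\Gamma^{<\omega}$. By (a), it suffices to treat one such $g$. Wellorder its domain first by the least level of $N$ that witnesses that $h(l,p,a)$ is defined, and then by the order of construction.

Let $c=g(a)$ be an $\omega$-sequence. The computations of $h(l,p,b)$, for $b$ up to $a$ in this order, all lie in one proper level of $N$. By amenability, $N$ contains the set of pairs $(k,b)$ with $b$ up to $a$ and $g(b)(k)=g(a)(k)$, as well as the ordering of these $b$. Hence $c^g\in N$.

Since $c^g\subseteq\omega\times[\nu]^{<\omega}$, (T1) gives $c^g\in M_\xi$. Now (c) and the induction hypothesis apply.

*Limit step.* Choose $\beta_0<_T\alpha$ beyond all drops on the branch to $\alpha$. For $z\in M_\alpha$, let $\beta(z)$ be the least $\beta\in[\beta_0,\alpha)_T$ with $z\in\operatorname{ran}i_{\beta,\alpha}$. We claim that
$$\text{for each }c\in\operatorname{seq}(M_\alpha)\text{ there is }k\text{ with }\beta(c)=\beta(c(k)).\tag{$*$}$$

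Suppose that $c$ is a counterexample, so that $\beta(c(k))<\beta(c)$ for all $k$. Since limit models are direct limits, $\beta(c)$ is a successor $\xi+1>\beta_0$. Let
$$e:M^*\to M_{\xi+1}=\mathrm{Ult}_n(M^*,G)$$
be the ultrapower map, with critical point $\mu$. Let $\bar c=[a,f]$ be the preimage of $c$ in $M_{\xi+1}$. Then $\bar c\notin\operatorname{ran}e$, but each $\bar c(k)$ has the form $e(z_k)$. By Łoś's theorem, each set
$$Z_k=\{v\in[\mu]^{|a|}:f(v)(k)=z_k\}=\{v\in[\mu]^{|a|}:e(f)(v)(k)=\bar c(k)\}$$
belongs to $G_a$.

The second description shows that $\langle Z_k:k<\omega\rangle\in M_{\xi+1}$. (If $n>0$, then $e(f)$ is obtained by applying $e$ to the parameter defining $f$, and the sequence is coded by a bounded $r\Sigma_n$ subset of $\rho_n$.) By (T1), the sequence belongs to $M^*$. So there is some $v\in\bigcap_kZ_k$, and then $\bar c=e(f(v))$. This contradiction proves $(*)$.

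For each $k$, partition $\{c:\beta(c)=\beta(c(k))\}$ according to the value of $\beta(c)$. Each piece is contained in some $i_{\beta,\alpha}[\operatorname{seq}(M_\beta)]$. This set is $\sigma$-discrete by induction, since $i_{\beta,\alpha}$ is injective and acts coordinatewise. The piece containing $c$ depends only on $c(k)$. So (b), (a) and $(*)$ finish the proof. ∎

We return to $L(\mathbb R)$.

**Lemma 2.** *The set $\operatorname{seq}(\mathcal H|\theta)$ is $\sigma$-discrete.*

*Proof.* Fix $P\in\mathcal D$ and a real $x$ coding it. If $x$ is recursive in $d$, then the comparison tree on $P$ that produces $Q_d$ belongs to $\mathrm{HOD}_{x,d}$. This is a model of ZFC in which $P$ is countable. By Lemma 1 and (D3), it contains a modulus for $\operatorname{seq}(Q_d^-)$. Let $\chi_d$ be the least one in its canonical wellorder.

For $c\in\operatorname{seq}(\mathcal H|\theta)$, countable completeness shows that $\chi_d(c_d)$ is constant on a cone. Let $\chi(c)$ be this constant.

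Suppose that $\chi(c)=\chi(c')=m$ and $c\restriction m=c'\restriction m$. For almost every $d$, we have $\chi_d(c_d)=\chi_d(c'_d)=m$ and $c_d\restriction m=c'_d\restriction m$. Hence $c_d=c'_d$, and so $c=c'$. Thus $\chi$ is a modulus. ∎

## 4. Proof of Theorem B

Write $j=\pi_E$ and $R=\mathrm{Ult}(\mathcal H,E)$. Take the inaccessible $\theta$ of Section 2 above $\operatorname{lh}(E)$.

### Step 1. Sargsyan's maps

For almost every $d$, (D2) gives $R_d=\mathrm{Ult}(Q_d,E_d)\in\mathcal D$. The model $R|\theta$ and the map $j\restriction(\mathcal H|\theta)$ are definable over $\mathcal H|\theta$ from $E$. So for $z\in R|\theta$ we have $z_d\in R_d^-$, and we may put
$$\sigma_d(z)=\pi_{R_d}(z_d).$$
For each $z$, this is defined for almost every $d$. The assignment $d\mapsto\sigma_d$ is ordinal definable.

Each $\sigma_d$ preserves $\Sigma_0$ formulas in the language of set theory. Moreover, for $y\in\operatorname{ran}\pi_{Q_d}$, (D2) gives
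$$\sigma_d(j(y))=\pi_{R_d}(i_{E_d}(y_d))=\pi_{Q_d}(y_d)=y.$$
In particular, $\sigma_d$ sends ordinals below $j(\kappa)$ to ordinals below $\kappa$. For $A\subseteq\kappa^n$ in $\mathcal H$ and $a_1,\dots,a_n<j(\kappa)$, we get
$$(a_1,\dots,a_n)\in j(A)\iff(\sigma_d(a_1),\dots,\sigma_d(a_n))\in A\ \text{ for almost every }d.\tag{1}$$

### Step 2. One finite tuple determines everything

Say that $s\in j(\kappa)^m$ *determines* $a<j(\kappa)$ if there is a function $f:\kappa^m\to\kappa$ in $V$ such that
$$\sigma_d(a)=f(\sigma_d(s))\quad\text{for almost every }d.$$
This relation between $s$ and $a$ is ordinal definable.

**Claim.** *Some finite tuple determines every $a<j(\kappa)$.*

*Proof.* Suppose not. Define $c:\omega\to j(\kappa)$ recursively by
$$c(m)=\text{the least ordinal below }j(\kappa)\text{ not determined by }c\restriction m .$$
Then $c$ is ordinal definable, so $c\in\mathcal H$. By hypothesis, $c\in R$. Therefore, for almost every $d$,
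$$\langle\sigma_d(c(k)):k<\omega\rangle=\sigma_d(c)\in\operatorname{seq}(\mathcal H|\theta).$$

Let $\chi$ be a modulus given by Lemma 2. By countable completeness, there is $m$ such that $\chi(\sigma_d(c))=m$ for almost every $d$. Define $f:\kappa^m\to\kappa$ by
$$f(y\restriction m)=y(m)\qquad\text{for }y\in\mathcal H\cap\kappa^\omega\text{ with }\chi(y)=m,$$
and let $f$ be $0$ elsewhere. This is well defined because $\chi$ is a modulus. But now $f$ witnesses that $c\restriction m$ determines $c(m)$, a contradiction. ∎

### Step 3. The measure and the embedding

Fix $s\in j(\kappa)^m$ as in the Claim, with $m\ge1$, and put
$$U=\{X\subseteq\kappa^m:\sigma_d(s)\in X\text{ for almost every }d\}.$$
This is a measure on $\kappa^m$. A bijection between $\kappa^m$ and $\kappa$ turns it into a measure on $\kappa$ with the same ultrapower.

For $a<j(\kappa)$, let $f_a$ denote a function witnessing that $s$ determines $a$. Any two such functions agree on a set in $U$, so no choice is involved in what follows.

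Every element of $R$ has the form $j(g)(a)$, where $g\in\mathcal H$ has domain $\kappa$ and $a<j(\kappa)$. Define
$$i\bigl(j(g)(a)\bigr)=[g\circ f_a]_U .$$
Given a formula $\varphi$ and pairs $(g_1,a_1),\dots,(g_n,a_n)$, let
$$A=\{(\xi_1,\dots,\xi_n)\in\kappa^n:\mathcal H\models\varphi(g_1(\xi_1),\dots,g_n(\xi_n))\}\in\mathcal H.$$
By (1), the definition of $U$, and Łoś's theorem for the two ultrapowers,
$$\begin{aligned}
R\models\varphi\bigl(j(g_1)(a_1),\dots,j(g_n)(a_n)\bigr)
&\iff(a_1,\dots,a_n)\in j(A)\\
&\iff(\sigma_d(a_1),\dots,\sigma_d(a_n))\in A\text{ for almost every }d\\
&\iff\{t:(f_{a_1}(t),\dots,f_{a_n}(t))\in A\}\in U\\
&\iff\pi_U(\mathcal H)\models\varphi\bigl([g_1\circ f_{a_1}]_U,\dots,[g_n\circ f_{a_n}]_U\bigr).
\end{aligned}$$
So $i$ is well defined and elementary. Taking $g$ constant gives $i\circ j=\pi_U\restriction\mathcal H$. This proves Theorem B. ∎

## 5. Proof of Theorem A

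Keep the notation $j$ and $R$, and let $\lambda=o^R(\kappa)$. We verify the hypothesis of Theorem B. The point is the standard fact, also used in [Sa], that $\nu(E)=\lambda$. We include its proof.

Every $\mu<\kappa$ satisfies $o^{\mathcal H}(\mu)<\kappa$. Otherwise $\mu$ would be ${<}\kappa$-strong, and hence ${<}\Theta$-strong, contrary to the minimality of $\kappa$. Applying $j$ gives $\lambda<j(\kappa)$.

Thus every ordinal below $\lambda$ has the form $j(g)(a)$, where $g:[\kappa]^{<\omega}\to\kappa$ is in $\mathcal H$ and $a$ is a finite set of generators below $\lambda$. Since $\lambda>\kappa$ is inaccessible in $\mathcal H$, counting shows that the generators of $E$ are unbounded in $\lambda$. So $\lambda\le\nu(E)$.

Suppose that $\lambda<\nu(E)$. As $\lambda$ is a cardinal of $\mathcal H$, the initial segment condition puts the trivial completion of $E\restriction\lambda$ on the sequence of $\mathcal H$, with index strictly between $\lambda$ and $\operatorname{lh}(E)$. By coherence it is also on the sequence of $R$, which contradicts the definition of $\lambda$. Hence $\nu(E)=\lambda$, and $\mathcal H|\lambda\subseteq R$ by coherence.

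Now let $c\in\mathcal H$ be an $\omega$-sequence of ordinals. Working in $\mathcal H$, choose $g_k$ and $a_k\in[\lambda]^{<\omega}$ with $c(k)=j(g_k)(a_k)$. Since $\lambda$ is regular in $\mathcal H$, we have $\langle a_k:k<\omega\rangle\in\mathcal H|\lambda\subseteq R$. Also
$$\langle j(g_k):k<\omega\rangle=j(\langle g_k:k<\omega\rangle)\in R.$$
Therefore $c\in R$, and Theorem B applies. ∎

**Remark on indexing.** The proof in [Sa] uses Jensen indexing. For that convention, read $i_G(\mu)$ for $\nu(G)$ in Section 3 and omit the paragraph on squashing. The form of the initial segment condition used in Section 5 then follows from condensation. Nothing else changes.
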